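\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}{Lemma}[chapter]
\newtheorem{proposition}{Proposition}[chapter]
\newtheorem{definition}{Definition}[chapter]
\newtheorem{remark}{Remark}[chapter]
\newtheorem{example}{Example}[chapter]
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathscr A}
\newcommand{\E}{\mathscr E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{K\"AHLER LOCI IN FAMILIES OF HOMOGENEOUS MANIFOLDS ARE ARBITRARY SUSLIN SETS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\chapter*{Abstract}

Let $G$ be a connected complex Lie group and $H$ a closed complex subgroup.
We show that there is no Borel criterion for $G/H$ to be K\"ahler.
There is a single group $G=SL(2,\C)\ltimes R$, with $R$ nilpotent, such that every Suslin
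subset of $\C$ is the set of K\"ahler members of a one-parameter family $G/H_\tau$
given by polynomial data. The members of the family are all diffeomorphic.
For data defined over $\mathbb Q(\sqrt{-1})$ the K\"ahler property is $\Sigma^1_1$-complete.
The proof attaches to every linear system of partial differential equations with polynomial
coefficients a homogeneous manifold which is K\"ahler exactly when the system has an entire solution.

\chapter{Introduction}

A complex manifold is called K\"ahler if it carries a closed positive definite $(1,1)$-form.
For homogeneous manifolds one would like to read off this property from the group and the isotropy.
In the compact case Borel and Remmert did so: the K\"ahler examples are the products of a torus
and a flag manifold \cite{BR}. Dorfmeister and Nakajima settled the case in which the metric is
invariant under the transitive group \cite{DN}.

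\medskip
Now let $X=G/H$, where $G$ is a connected complex Lie group and $H$ is a closed complex subgroup,
and assume neither compactness nor invariance. There is a complete criterion for reductive $G$
\cite{BO,GMO} and a structure theory for solvable $G$ \cite{OR,GO}.
For arbitrary $G$, classifications have been obtained under a bound on $d_X$, the codimension of the
top non-vanishing homology group with coefficients in $\mathbb Z_2$. The case $d_X=1$ is in \cite{GOR}.
Ahmadi treated $d_X\le 2$ for discrete isotropy \cite{Ahm}, and Ahmadi and Gilligan
did so for general isotropy \cite{AG}. Ahmadi regards an unrestricted classification as unrealistic.

\medskip
In this paper we prove that it is impossible, in a precise sense.
A criterion assembled from countably many algebraic, arithmetic or approximation
conditions would single out a Borel set of parameters in any family.
The definition of a K\"ahler manifold only shows that this set is a \emph{Suslin set}, i.e., the
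projection of a Borel set. (The usual term is ``analytic set'', which we avoid for the obvious reason.)
Our main result says that nothing more is true.

\begin{theorem}\label{intro1}
There is a complex Lie group $G=SL(2,\C)\ltimes R$, with $R$ nilpotent, and a holomorphic family
$X_{\tau,\alpha}=G/H_{\tau,\alpha}$, $(\tau,\alpha)\in\C^2$, given by polynomial data, such that the sets
\[
   \{\,\tau\in\C \mid X_{\tau,\alpha}\mbox{ is K\"ahler}\,\},\qquad \alpha\in\C,
\]
are exactly the Suslin subsets of $\C$. In particular, some of them are not Borel.
\end{theorem}

The manifolds are simple to describe. Each is a principal bundle with fiber the elliptic curve
$T:=\C/\mathbb Z[\sqrt{-1}]$ over a quasi-affine variety, and is diffeomorphic to the product of
$\mathbb S^3\times\mathbb S^1\times\mathbb S^1$ and a Euclidean space.
The Levi factor of $G$ is the smallest non-trivial one.

We also determine the complexity of the decision problem. For manifolds of this kind defined over
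$\K:=\mathbb Q(\sqrt{-1})$, the K\"ahler property is $\Sigma^1_1$-complete (Theorem \ref{main}).
So it cannot be decided by an algorithm, even by one that has an oracle for all true statements of
first order arithmetic. Both results rest on the following.

\begin{theorem}\label{intro2}
For every finite inhomogeneous linear system of partial differential equations with polynomial coefficients
and polynomial right hand side, there is a homogeneous manifold of a group $SL(2,\C)\ltimes R$,
with $R$ nilpotent, which is K\"ahler if and only if the system has an entire solution.
\end{theorem}

Some of the ingredients have a history. Winkelmann used triangular actions on $\C^n$ to construct
unexpected homogeneous manifolds \cite{Win}. Our K\"ahler criterion for torus bundles is an
argument of Blanchard \cite{Bla}. The derivations in section \ref{invariants} are relatives of those
used by Roberts \cite{Rob} and by Daigle and Freudenburg \cite{DF} for Hilbert's fourteenth problem, and the
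eigenfunction in section \ref{eigen} is Hermite's classical solution of Lam\'e's equation.
The use of Diophantine equations to produce undecidable differential equations goes back to
Adler \cite{Adl} and to Denef and Lipshitz \cite{DL}.
The main new step is Proposition \ref{key}. It shows that differentiation of arbitrary entire functions
of a specific growth can be expressed by linear equations in a ring of invariants.

\medskip
Here is the plan of the paper.
Chapter \ref{background} recalls the known criteria and the classical facts that we use.
Chapter \ref{tools} constructs the manifolds and reduces the K\"ahler property to one equation $DF=g$.
The theorems are proved in chapter \ref{results}, and chapter \ref{future} lists what remains open.

\chapter{Background}\label{background}

We write $\N=\{0,1,2,\ldots\}$ and use multi-index notation. Actions are not assumed to be almost effective.

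\section{Known criteria}

The following results are quoted only for comparison.
\begin{itemize}
\item For $G$ semisimple, $G/H$ is K\"ahler if and only if $H$ is algebraic \cite{BO}.
\item For $G$ reductive with maximal semisimple subgroup $S$, the manifold $G/H$ is K\"ahler if and only if
$S\cap H$ is algebraic and $SH$ is closed \cite{GMO}.
\item For $G$ solvable and $G/H$ K\"ahler, the holomorphic reduction has a Stein base and a Cousin group as fiber \cite{OR}.
\item If $\Gamma$ is discrete, $G/\Gamma$ is K\"ahler and $d_{G/\Gamma}\le2$, then $G$ is solvable and a finite covering
of $G/\Gamma$ is the product of a Cousin group with a point, $\C$, $\C^*$ or $(\C^*)^2$ \cite{Ahm}.
\end{itemize}

\section{Suslin sets}

A \emph{rational disc} is a set $\{\tau\in\C : |N\tau-a|<1\}$, where $N$ is a positive integer and
$a\in\mathbb Z[\sqrt{-1}]$. A \emph{box} in $\C^k$ is a product of $k$ rational discs.
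The boxes form a basis of the topology.

Let $\Sigma$ be a set of pairs $(s,\Delta)$, where $s$ is a non-empty finite sequence of natural numbers
and $\Delta$ is a box. Write $f|j$ for the first $j$ terms of a sequence $f$, and put
\[
   O_s:=\bigcup_{(s,\Delta)\in\Sigma}\Delta,\qquad
   S(\Sigma):=\bigcup_{f\in\N^{\N}}\ \bigcap_{j\ge1}O_{f|j}.
\]
The Suslin subsets of $\C^k$ are exactly the sets $S(\Sigma)$, see \cite[\S 25]{Kec}.
Every Borel set is Suslin, and the converse is false \cite[\S 14]{Kec}.

\begin{definition}
The Suslin set $S(\Sigma)$ is called {\bf effective} if $\Sigma$ can be chosen recursively enumerable.
\end{definition}

A set $S\subset\N$ is $\Sigma^1_1$ if there is a decidable relation $\mathcal R$ such that $n\in S$ exactly when
some $f\in\N^\N$ satisfies $\mathcal R(n,f|j)$ for all $j\ge 1$. Equivalently, $S$ is defined by an existential
quantifier over sequences followed by an arithmetical condition.
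It is $\Sigma^1_1$-\emph{complete} if, in addition, every $\Sigma^1_1$ set is its preimage under a computable map.
Such a set is not hyperarithmetical. For all this see \cite[Chapter 16]{Rog}.

\begin{theorem}[Davis, Putnam, Robinson, Matiyasevich; see \cite{Mat}]\label{dprm}
Every recursively enumerable subset of $\N^a$ is the projection of the zero set in $\N^{a+b}$ of a
polynomial with integer coefficients, for some $b$.
\end{theorem}

\section{Entire functions of order two}

Let $\E$ be the space of entire functions $u$ on $\C^n$ such that $u(v)e^{-\theta|v|^2}$ is bounded for
every $\theta>0$. It is stable under differentiation and under multiplication by polynomials.
By Cauchy's inequalities, $\sum u_jv^j$ lies in $\E$ if and only if
\begin{equation}\label{coeff}
   \bigl(|u_j|\sqrt{j!}\,\bigr)^{1/|j|}\longrightarrow0 .
\end{equation}
They also show that for $u\in\E$, $\theta>0$ and any compact set, there is $C$ such that on that set
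\begin{equation}\label{deriv}
   |\partial^ju|\le C\,\theta^{|j|}\sqrt{j!}\qquad\mbox{for all } j\in\N^n .
\end{equation}

For a lattice $\Lambda\subset\C$ with invariants $g_2,g_3$, the Weierstrass function $\sigma$ is entire and odd,
with simple zeros exactly on $\Lambda$. One has $\wp=-(\sigma'/\sigma)'$ and
\begin{equation}\label{sigma}
   \sigma(\zeta)=\zeta-\frac{g_2}{240}\zeta^5-\frac{g_3}{840}\zeta^7+O(\zeta^9).
\end{equation}
The function $\sigma$ depends holomorphically on $(g_2,g_3)$. Its quasi-periodicity gives a bound
$|\sigma(\zeta)|\le Ce^{C|\zeta|^2}$, locally uniformly in the lattice.
There are universal polynomials $W_j$ with $\wp^{(j)}=W_j(\wp,\wp',g_2)$, and $W_j$ has weight $j+2$
when its arguments have weights $2,3,4$.

For $\Lambda_0:=\sqrt\pi\,\mathbb Z[\sqrt{-1}]$ the Taylor coefficients of $\sigma$ are real, and for $\lambda\in\Lambda_0$
\begin{equation}\label{quasi}
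   \frac{\sigma'}{\sigma}(\zeta+\lambda)=\frac{\sigma'}{\sigma}(\zeta)+\bar\lambda,\qquad
   \sigma(\zeta+\lambda)=\pm e^{\bar\lambda(\zeta+\lambda/2)}\sigma(\zeta).
\end{equation}
The sign is $+$ exactly when $\lambda\in2\Lambda_0$. See \cite[Chapter XX]{WW}.

\chapter{Basic Tools}\label{tools}

\section{Torus bundles from triangular derivations}

A derivation of $\C[x_1,\ldots,x_r]$ is \emph{triangular} if it has the form
$D=\sum_jp_j(x_1,\ldots,x_{j-1})\,\partial/\partial x_j$.
Let $g\in\C[x_1,\ldots,x_r]$, and let $\eta$ be the standard coordinate on $T$. The vector field
\[
   \xi:=D+g\,\partial/\partial\eta
\]
has a polynomial flow $\phi_t$ on $\C^{r+1}$, which descends to $\C^r\times T$.
Let $N\subset SL(2,\C)$ be the group of matrices
$n(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. Define
\[
   X(D,g):=SL(2,\C)\times_N(\C^r\times T),
\]
the quotient by the action $t\cdot(s,y)=(s\,n(-t),\phi_t(y))$.

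This is a bundle over $SL(2,\C)/N=\C^2\setminus\{0\}$. If $(p,q)$ are the coordinates on the base, it is
obtained from the trivial bundles over $\{p\ne0\}$ and $\{q\neq0\}$ by gluing with $\phi_{1/pq}$.
So if $D$ and $g$ depend polynomially on a parameter $\tau\in\C^k$, we get a holomorphic family.
This is the meaning of ``given by polynomial data'' in Theorem \ref{intro1}.

The $N$-bundle $SL(2,\C)\to\C^2\setminus\{0\}$ has a smooth section. Hence $X(D,g)$ is diffeomorphic to
$\mathbb S^3\times\mathbb S^1\times\mathbb S^1\times\mathbb R^{2r+1}$.

\begin{lemma}\label{homog}
Suppose $D_\tau$ and $g_\tau$ depend polynomially on $\tau$. Then one group $G=SL(2,\C)\ltimes R$,
with $R$ a simply connected nilpotent complex Lie group, acts holomorphically and transitively on every $X(D_\tau,g_\tau)$.
\end{lemma}

\begin{proof}
Give $x_1,\ldots,x_r,\eta$ strictly increasing positive integer weights, chosen so that every coefficient of $\xi_\tau$
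has weighted degree less than the weight of the corresponding variable.
The polynomial vector fields with this property form a finite dimensional nilpotent Lie algebra.
Their flows generate a nilpotent complex Lie group which contains the translations.
No coefficient involves $\eta$, so this group acts transitively on $\C^r\times T$.
Let $\mathfrak u\ni\xi_\tau$ be its Lie algebra and $c$ its nilpotency class.

Make $\C[e]/(e^c)$ into the irreducible $SL(2,\C)$-module on which the generator of $N$ acts as multiplication by $e$.
Put $M:=\mathfrak u\otimes\C[e]/(e^c)$, with the trivial action on the first factor.
Let $\mathfrak r$ be the free nilpotent Lie algebra of class $c$ on the vector space $M$, and $R$ its simply connected group.
Then $SL(2,\C)$ acts on $R$, and we set $G:=SL(2,\C)\ltimes R$.

The map $y\otimes e^j\mapsto({\rm ad}\,\xi_\tau)^jy$ extends to a surjective homomorphism $\mathfrak r\to\mathfrak u$.
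It intertwines the derivations $e$ and ${\rm ad}\,\xi_\tau$, because it does so on $M$.
So it extends to the Lie algebra of $N\ltimes R$, sending the generator of $N$ to $\xi_\tau$.
Thus $N\ltimes R$ acts transitively on $\C^r\times T$, with $n(t)$ acting as $\phi_t$.
If $H_\tau$ is the stabilizer of a point, then
$G/H_\tau=G\times_{N\ltimes R}(\C^r\times T)=X(D_\tau,g_\tau)$.
\end{proof}

Forgetting $\eta$ makes $X(D,g)$ a principal $T$-bundle over $Y:=SL(2,\C)\times_N\C^r$.
The variety $Y$ is quasi-affine, since its projection to $\C^2\setminus\{0\}$ is an affine morphism.

\begin{lemma}\label{crit}
The manifold $X(D,g)$ is K\"ahler if and only if $DF=g$ for some entire function $F$ on $\C^r$.
In that case it is biholomorphic to $Y\times T$.
\end{lemma}

\begin{proof}
If $DF=g$, then $\eta-F$ defines a $T$-equivariant holomorphic map $X(D,g)\to T$.
Hence $X(D,g)\cong Y\times T$, which is K\"ahler.

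Conversely, let $\omega$ be a K\"ahler form. By averaging we may assume that it is $T$-invariant.
By Cartan's formula the $(1,0)$-form $\theta:=\omega(\partial/\partial\bar\eta,\,\cdot\,)$ is closed, and so it is holomorphic.
The holomorphic function $\theta(\partial/\partial\eta)$ takes non-zero purely imaginary values and is therefore constant.
Rescale $\theta$ so that this constant is $1$.

The pullback of $\theta$ to the simply connected manifold $SL(2,\C)\times\C^{r+1}$ is then $d(\eta-F)$, with $F$
holomorphic on $SL(2,\C)\times\C^r$. The function $\eta-F$ is constant on the $N$-orbits.
This remains true after averaging $F$ over left translations by $SU(2)$.
The average is holomorphic and $SU(2)$-invariant, so it does not depend on the factor $SL(2,\C)$.
For this average, the invariance of $\eta-F$ says that $DF=g$.
\end{proof}

\section{Linear equations in a ring of invariants}

\begin{lemma}\label{linear}
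Let $D_1,\ldots,D_n$ be derivations of $\C[x]$ which are triangular for the same order of the variables.
Let $\A$ be the ring of entire functions annihilated by all of them. Given polynomials $f_{lj}$ and $g_l$,
introduce new variables $s_i,t_l,y_j$ and put
\[
   D:=\sum_is_iD_i+\sum_{l,j}t_lf_{lj}\frac{\partial}{\partial y_j},\qquad g:=\sum_lt_lg_l .
\]
Then $D$ is triangular, and $DF=g$ has an entire solution if and only if the finite system
$\sum_jf_{lj}U_j=g_l$ has a solution with all $U_j\in\A$.
\end{lemma}

\begin{proof}
The order $s,t,x,y$ makes $D$ triangular. Given the $U_j$, take $F=\sum U_jy_j$.
Given $F$, let $F_0$ be its restriction to $s=t=0$. The terms of $DF=g$ which are linear in $(s,t)$ give
$D_iF_0=0$ and $\sum_jf_{lj}\,\partial F_0/\partial y_j=g_l$.
Take for $U_j$ the restriction of $\partial F_0/\partial y_j$ to $y=0$.
\end{proof}

\section{An eigenfunction of order two}\label{eigen}

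On $\C^5$, with coordinates $z,a_1,a_2,a_3,a_4$, consider
\[
   \delta:=z^2\frac{\partial}{\partial a_1}+2a_1\frac{\partial}{\partial a_2}
          +3a_2\frac{\partial}{\partial a_3}+4a_3\frac{\partial}{\partial a_4}.
\]
It annihilates $z$ and the classical semi-invariants of a binary quartic with leading coefficient $z^2$:
\begin{gather*}
   P:=a_1^2-z^2a_2,\qquad Q:=2a_1^3-3z^2a_1a_2+z^4a_3,\\
   J:=z^2a_4-4a_1a_3+3a_2^2 .
\end{gather*}
Let $\C^*$ act on the five coordinates with the exponents $1,1,0,-1,-2$. The word ``homogeneous'', applied to
functions, refers to this action. Then $P,Q,J$ are homogeneous of degrees $2,3,0$, and $\delta$ raises the degree by one.

For a lattice $\Lambda$ define a curve $\iota_\Lambda(\zeta)$ in $\C^5$ by
\[
   z=\sigma,\quad a_1=\sigma',\quad a_2=\frac{\sigma''}{\sigma},\quad a_3=\frac{\sigma'''}{\sigma^2},\quad
   a_4=\frac{g_2+4a_1a_3-3a_2^2}{\sigma^2}.
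\]
It is holomorphic outside $\Lambda$. By (\ref{sigma}) it is also holomorphic at $0$, with
$\iota_\Lambda(0)=(0,1,0,-g_2/4,-g_3)$. Along this curve
\begin{equation}\label{curve}
   P/z^2=\wp,\qquad Q/z^3=-\wp',\qquad J=g_2 .
\end{equation}

\begin{lemma}\label{Phi}
There is a series $\Phi(m)=\sum_{j\ge0}\Phi_jm^j$, whose coefficients are polynomials on $\C^5$, homogeneous of degree one, such that
\begin{enumerate}
\item $\delta\Phi=mz\Phi$,
\item $\Phi=z+a_1m+\frac12za_2m^2+O(m^3)$,
\item on each compact set, $|\Phi_j|\le C^{j+1}/\sqrt{j!}$ for some constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the formal series
\[
   \Phi(m):=z\exp\Bigl(\frac{a_1}{z}\,m-\sum_{j\ge2}W_{j-2}\Bigl(\frac P{z^2},-\frac Q{z^3},J\Bigr)\frac{m^j}{j!}\Bigr).
\]
Its coefficients lie in $\C[z^{\pm1},a_1,\ldots,a_4]$ and are homogeneous of degree one.
Property 1 holds because $\delta(a_1/z)=z$. Property 2 follows by expanding the exponential.
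By (\ref{curve}) and Taylor's formula for $\log\sigma$, the value of $\Phi(m)$ at $\iota_\Lambda(\zeta)$ is $\sigma(\zeta+m)$.

Now consider the map
\[
   (\zeta,\kappa,t,g_2,g_3)\longmapsto\kappa\cdot\psi_t(\iota_\Lambda(\zeta)),
\]
where $\kappa\in\C^*$ and $\psi_t$ is the flow of $\delta$.
At $\zeta=t=0$, $\kappa=1$ its Jacobian matrix is triangular with diagonal $1,1,2,-\frac14,-1$.
So it gives local coordinates near a point of the hyperplane $z=0$. In these coordinates
\[
   \Phi(m)=\kappa\,e^{tm\sigma(\zeta)}\,\sigma(\zeta+m).
\]
Hence $\Phi_j$ has no pole along $z=0$ and is a polynomial.
Moreover $|\Phi(m)|\le Ce^{C|m|^2}$ on a small ball in $\C^5$. Cauchy's inequality on $|m|=\sqrt j$ gives property 3 on that ball.

Finally, give $z$ the weight $1$ and each $a_i$ the weight $2$. Then $a_1/z$, $P/z^2$, $Q/z^3$, $J$ have weights
$1,2,3,4$, so $\Phi_j$ has weight $j+1$. Its ordinary degree is therefore at most $j+1$.
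For such a polynomial the maximum on a fixed compact set is at most $C^{j+1}$ times the maximum on a fixed ball.
This proves property 3.
\end{proof}

\chapter{Main Results}\label{results}

In section \ref{invariants} we express differentiation by linear equations among invariants.
Section \ref{reduction} deduces Theorem \ref{intro2}.
In section \ref{loci} we show that every effective Suslin set is the solvability locus of a linear system.
The main theorem follows in section \ref{mainsection}.

\section{Differentiation by means of invariants}\label{invariants}

Take $n$ copies of $\C^5$ and mark the objects belonging to the $i$-th copy by an index $i$;
we write $a_{i1}$ for its coordinate $a_1$ and $\Phi^{[i]}$ for its series.
Add variables $\eps$ and $v=(v_1,\ldots,v_n)$, write $\partial_i=\partial/\partial v_i$, and put
\[
   D_i:=\delta_i-\eps z_i\partial_i,\qquad w_i:=z_iv_i+\eps a_{i1},\qquad Z:=z_1\cdots z_n .
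\]
The $D_i$ are triangular for a common order, with $\eps$ first and $v$ last.
Let $\A$ be the ring of entire functions on $\C^{6n+1}$ which they annihilate.
It contains $\eps$ and all $z_i,w_i,P_i,Q_i,J_i$.

Let $\A_1\subset\A$ consist of the functions which are homogeneous of degree one in each of the $n$ copies.
For $U,U',U''\in\A$, where the primes are only labels, we study the relation
\begin{equation}\label{rel}
   z_i(w_iU-z_iU')-\eps^2P_iU''\ \in\ \eps^3\A .
\end{equation}

\begin{proposition}\label{key}
There are linear maps $L:\E\to\A_1$ and $\ell:\A_1\to\E$, with $L(1)=Z$ and $\ell(Z)=1$, such that for every $i$:
\begin{itemize}
\item[(a)] for $u\in\E$, the triple $L(u)$, $L(v_iu)$, $L(\partial_iu)$ satisfies (\ref{rel});
\item[(b)] if $U,U',U''\in\A_1$ satisfy (\ref{rel}), then $\ell(U')=v_i\ell(U)$ and $\ell(U'')=\partial_i\ell(U)$.
\end{itemize}
\end{proposition}

It is essential for us that the same space $\E$ occurs in both directions.

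\begin{proof}
{\it The map $L$.} Set
\[
   L(u):=\Phi^{[1]}(\eps\partial_1)\cdots\Phi^{[n]}(\eps\partial_n)\,u
        =\sum_{j\in\N^n}\eps^{|j|}\,\Phi^{[1]}_{j_1}\cdots\Phi^{[n]}_{j_n}\,\partial^ju .
\]
By (\ref{deriv}) and property 3 of Lemma \ref{Phi}, the series converges locally uniformly on $\C^{6n+1}$.
Property 1 gives $\delta_iL(u)=\eps z_i\partial_iL(u)$. So $L(u)\in\A_1$.
Clearly $L(1)=Z$ and $L(u)=Zu+O(\eps)$.

We have $[\Phi(\eps\partial_i),v_i]=\eps\,\frac{d\Phi}{dm}(\eps\partial_i)$, and by property 2
\[
   a_1\Phi-z\,\frac{d\Phi}{dm}=Pm+O(m^2).
\]
It follows that
\begin{align*}
   w_iL(u)-z_iL(v_iu)
   &=\eps\Bigl(a_{i1}\Phi^{[i]}-z_i\frac{d\Phi^{[i]}}{dm}\Bigr)(\eps\partial_i)\prod_{l\ne i}\Phi^{[l]}(\eps\partial_l)\,u\\
   &=\eps^2P_i\,\frac{Z}{z_i}\,\partial_iu+O(\eps^3).
\end{align*}
So the left side of (\ref{rel}) is divisible by $\eps^3$. The quotient is entire and invariant. This proves (a).

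\medskip
{\it The map $\ell$.} From now on the lattice is $\Lambda_0$, and $\iota=\iota_{\Lambda_0}$. For $U\in\A_1$ put
\[
   \Psi(\zeta,\eps,v):=U(\iota(\zeta_1),\ldots,\iota(\zeta_n),\eps,v),\qquad
   h:=\frac{\Psi}{\sigma(\zeta_1)\cdots\sigma(\zeta_n)} .
\]
On $\{Z\neq0\}$ the functions $z_i,a_{i1},P_i,Q_i,J_i,w_i,\eps$ are global coordinates, and in them
$D_i=z_i^2\,\partial/\partial a_{i1}$. By homogeneity, $U/Z$ is therefore a function of
$P_i/z_i^2$, $Q_i/z_i^3$, $J_i$, $w_i/z_i$ and $\eps$ alone.
Along our curves $w_i/z_i=v_i+\eps\,(\sigma'/\sigma)(\zeta_i)$. So (\ref{curve}) and (\ref{quasi}) give
\begin{equation}\label{period}
   h(\zeta+\lambda,\eps,v-\eps\bar\lambda)=h(\zeta,\eps,v),\qquad\lambda\in\Lambda_0^n .
\end{equation}
The function $\Psi$ is holomorphic wherever no $\zeta_i$ lies in $\Lambda_0\setminus\{0\}$.
By (\ref{period}) and (\ref{quasi}) it extends to an entire function.

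Expand $h=\sum h_j(\zeta,v)\eps^j$. In each variable $\zeta_i$, every $h_j$ has at most simple poles, located on $\Lambda_0$.
An elliptic function with such poles is constant. By (\ref{period}), $h_0$ is periodic, so
$h_0=u(v)$ for an entire function $u$. We set $\ell(U):=u$. Evidently $\ell(Z)=1$.

The terms of order $\eps$ in (\ref{period}) say that
$h_1(\zeta+\lambda,v)=h_1(\zeta,v)+\sum\bar\lambda_i\partial_iu$. By the same argument,
\begin{equation}\label{h1}
   h_1-\sum_i\frac{\sigma'}{\sigma}(\zeta_i)\,\partial_iu\quad\mbox{ is independent of }\zeta .
\end{equation}

Now suppose (\ref{rel}) holds. With the obvious notation, it implies
\[
   \Bigl(v_i+\eps\frac{\sigma'}{\sigma}(\zeta_i)\Bigr)h-h'-\eps^2\wp(\zeta_i)\,h''=O(\eps^3).
\]
The constant term gives $\ell(U')=v_iu$. The term of order $\eps^2$ is
\[
   v_ih_2+\frac{\sigma'}{\sigma}(\zeta_i)\,h_1-h_2'-\wp(\zeta_i)\,\ell(U'')=0 .
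\]
By (\ref{h1}) the coefficient of $\zeta_i^{-2}$ on the left is $\partial_iu-\ell(U'')$. This proves the identities in (b).

\medskip
{\it The growth of $u=\ell(U)$.} For $\mu\in\C^n$ consider
\[
   I(\eps,v,\mu):=\int_{(\C/\Lambda_0)^n}\Psi(\zeta,\eps,v-\eps\bar\zeta)\,
        \prod_i\sigma(\bar\zeta_i+\mu_i)\,e^{-\zeta_i(\bar\zeta_i+\mu_i)}\ d{\rm vol}(\zeta).
\]
Replacing $\zeta_i$ by $\zeta_i+\lambda$ multiplies the first factor by $\pm e^{\bar\lambda(\zeta_i+\lambda/2)}$
and the product by the inverse of this, by (\ref{period}) and (\ref{quasi}).
So the integrand is a smooth function on the torus, and $I$ is entire.

The operator $\partial/\partial\bar\zeta_i$ acts on the first factor as $-\eps\partial_i$ and on the product as
$\partial/\partial\mu_i$. The integral of a derivative over the torus vanishes, so
$\partial I/\partial\mu_i=\eps\,\partial_iI$. Hence for $\eps\ne0$
\[
   I(\eps,v,0)=I(\eps,0,v/\eps).
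\]
Estimate the right side over a fixed fundamental domain, using $|\sigma(\zeta)|\le Ce^{C|\zeta|^2}$.
For $|\eps|=\rho$ we get
\[
   |I(\eps,v,0)|\le C_\rho\,e^{C_0|v|^2/\rho^2},
\]
where $C_0$ does not depend on $\rho$. By the maximum principle the same bound holds at $\eps=0$. But
\[
   I(0,v,0)=u(v)\int\prod_i|\sigma(\zeta_i)|^2e^{-|\zeta_i|^2}\,d{\rm vol}(\zeta)
\]
is a fixed positive multiple of $u(v)$. Since $\rho$ is arbitrary, $u\in\E$.
\end{proof}

\section{Reduction of differential equations to the K\"ahler property}\label{reduction}

By a \emph{linear system} we mean finitely many inhomogeneous linear partial differential equations
for finitely many functions of $x\in\C^n$, whose coefficients and right hand sides are polynomials in $x$
and in a parameter $\tau\in\C^k$. The next result, together with Lemma \ref{homog}, contains Theorem \ref{intro2}.

\begin{proposition}\label{pde}
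For every linear system there are a triangular derivation $D_\tau$ and a polynomial $g_\tau$, both depending
polynomially on $\tau$, such that $X(D_\tau,g_\tau)$ is K\"ahler if and only if the system has an entire
solution for the parameter value $\tau$. If the system is defined over $\K$, then so are $D_\tau$ and $g_\tau$.
\end{proposition}

\begin{proof}
By introducing new unknowns for the intermediate expressions, we can bring any system into a \emph{normal form}.
This consists of equations of the two kinds
\[
   {\rm (I)}\quad\sum_jc_ju_j=c_0,\qquad\qquad
   {\rm (II)}\quad u'=x_iu,\quad u''=\partial u/\partial x_i .
\]
Here the $c_j$ are polynomials in $\tau$ only, and $u,u',u''$ are three of the unknowns.
Passing to the normal form preserves solvability in entire functions, and also solvability in $\E$.

We first pass from entire functions to $\E$. Define a linear map $B$ on power series by
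\[
   B(x^j):=\frac{j!}{(2j)!}\,v^{2j}.
\]
Since $2^{-|j|}\le j!/\sqrt{(2j)!}\le1$, condition (\ref{coeff}) shows that $B$ is a bijection from the entire
functions onto the functions in $\E$ which are even in each variable. It preserves equations (I).
A check on monomials shows that (II) is equivalent to
\[
   2(v_i\partial_i-1)Bu'=v_i^2\,Bu,\qquad Bu''=\partial_i^2Bu .
\]
The resulting system in $v$ is invariant under all sign changes of the variables.
So if it has a solution in $\E$, then averaging gives an even one.
Thus it is solvable in $\E$ exactly when the original system has an entire solution.

Bring the new system into normal form, with unknowns $u_j\in\E$. Introduce unknowns $U_j\in\A$.
Replace each equation (I) by $\sum c_jU_j=c_0Z$, and each pair (II) by
\[
   z_i(w_iU-z_iU')-\eps^2P_iU''-\eps^3V=0,
\]
with a further unknown $V\in\A$ for each pair.
A solution in $\E$ gives a solution in $\A$, by Proposition \ref{key}(a).

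Conversely, suppose there is a solution in $\A$. The group $(\C^*)^n$ rescales each $D_i$ and so preserves $\A$.
Hence the homogeneous components of an element of $\A$, obtained by integration over $(\mathbb S^1)^n$, lie in $\A$.
The coefficients $z_iw_i$, $z_i^2$, $\eps^2P_i$ are homogeneous of the same degrees, and $Z\in\A_1$.
Taking components, we may therefore assume that all $U_j$ lie in $\A_1$.
By Proposition \ref{key}(b) the functions $\ell(U_j)$ form a solution in $\E$.

Now Lemmas \ref{linear} and \ref{crit} finish the proof. Each step preserves polynomial dependence on $\tau$ and
the field of definition.
\end{proof}

\begin{example}
Consider $x\,\partial u/\partial x-\tau y\,\partial u/\partial y=xy\,e^{x+y}$. It is a linear system, because
$e^{x+y}$ is the unique entire $f$ with $f_x=f_y=f$ and $f=1+xf_1+yf_2$ for some entire $f_1,f_2$.
The coefficient of $x^ay^b$ in a solution, for $a,b\ge1$, is $1/\bigl((a-1)!\,(b-1)!\,(a-\tau b)\bigr)$.
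So on the positive real axis the corresponding manifolds are K\"ahler for almost every $\tau$,
and are not K\"ahler for $\tau$ in a dense $G_\delta$ set.
\end{example}

\section{Solvability loci}\label{loci}

\begin{proposition}\label{suslin}
Every effective Suslin set $S\subset\C^k$ is the set of parameters for which some linear system defined over $\K$
has an entire solution.
\end{proposition}

\begin{proof}
We first note three conditions on entire functions which can be expressed by a linear system with auxiliary
unknowns and variables.
\begin{enumerate}
\item An unknown does not depend on a given variable. This is the vanishing of a derivative.

\item $w(x)=u(p(x))$, where $p$ is a polynomial map which may involve $\tau$.
This holds if and only if $u(y)-w(x)=\sum_i(y_i-p_i(x))f_i(x,y)$ for some entire $f_i$.

\item $f(\nu,x)$ vanishes on $\N^a\times\C^b$. This holds if and only if
\[
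   f(\nu,x)=\sum_{i=1}^aF_i(\nu,x,\nu_i),\qquad F_i(\nu,x,s)=-s\,F_i(\nu,x,s-1)
\]
for some entire $F_i$. Indeed, the second equation forces $F_i$ to vanish for $s\in\N$.
Conversely, the functions $1/\Gamma(-\nu_i)$ generate the ideal sheaf of $\N^a\times\C^b$.
By Cartan's Theorem B we can write $f=\sum f_i/\Gamma(-\nu_i)$, and then $F_i=f_i/\Gamma(-s)$ will do.
\end{enumerate}
Again by Theorem B, an \emph{arbitrary} family $(u_\nu)_{\nu\in\N^a}$ of entire functions is the restriction of one entire
function of $(\nu,x)$. We may therefore use finitely many such families as unknowns. We may impose on them
finitely many linear relations, each required for all indices, which involve derivatives, shifts of the indices,
and coefficients and substitutions that are polynomial in the indices, the variables and $\tau$.

\medskip
Write $S=S(\Sigma)$ with $\Sigma$ recursively enumerable. Identify the finite sequences with natural numbers in a
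computable way, the empty sequence being $0$. They form a tree, in which the children of a sequence are its
extensions by one term. For $b\in\N^{5k}$ put
\[
   \rho_i(b,\tau):=(b_{i1}+1)\tau_i-(b_{i2}-b_{i3})-\sqrt{-1}\,(b_{i4}-b_{i5}),\qquad 1\le i\le k .
\]
The sets $\Delta_b:=\{\tau:|\rho_i(b,\tau)|<1\mbox{ for all }i\}$ are exactly the boxes.

By Theorem \ref{dprm} there is an integer polynomial $\Pi(e)$ in $e=(m,n,b,e')\in\N^d$ with the following property:
there is $e'$ with $\Pi(m,n,b,e')=0$ if and only if $n$ is a child of $m$ and $(n,\Delta_b)\in\Sigma$.

Our unknowns are entire functions $u_{j,e}(y)$ on $\C^d$ and $f_{i,j,e}(x)$ on $\C$, where $j\in\N$, $e\in\N^d$ and $1\le i\le k$.
Abbreviate $u_j:=u_{j,0}$ and $c_{j,e}:=u_{j,e}(0)$, and let ${\bf 1}_l$ be the $l$-th unit vector. The relations are
\begin{align}
   &(e_l+1)\,u_{j,e+{\bf 1}_l}=\partial u_{j,e}/\partial y_l\qquad(1\le l\le d),\label{s1}\\
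   &\Pi(e)\,c_{j,e}=0,\label{s2}\\
   &f_{i,j,e}(x)=c_{j,e}+x\,f_{i,j,e}\bigl(\rho_i(b,\tau)\,x\bigr),\label{s3}\\
   &u_0(x,1,\ldots,1)=1,\qquad u_{j+1}(x,1,\ldots,1)=u_j(1,x,1,\ldots,1).\label{s4}
\end{align}
By the first part of the proof they amount to a linear system over $\K$.

Relation (\ref{s1}) says that $u_j=\sum_ec_{j,e}y^e$. The only power series solution of (\ref{s3}) is
\[
   c_{j,e}\sum_{l\ge0}\rho_i^{\,l(l-1)/2}x^l .
\]
It is entire if and only if $c_{j,e}=0$ or $|\rho_i|<1$. So in any solution,
\begin{equation}\label{edge}
   c_{j,e}\ne0\quad\Longrightarrow\quad n\mbox{ is a child of }m\ \mbox{ and }\ \tau\in\Delta_b\subset O_n .
\end{equation}

Suppose $\tau\in S$. Then there is a branch $0=m_0,m_1,m_2,\ldots$ of the tree, together with zeros
$e^{(j)}=(m_j,m_{j+1},b^{(j)},\ldots)$ of $\Pi$, such that $\tau\in\Delta_{b^{(j)}}$.
The monomials $u_j=y^{e^{(j)}}$ give a solution of (\ref{s1})--(\ref{s4}).

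Conversely, take any solution. Let $\varphi_j(m)$ be the coefficient of $x^m$ in $u_j(x,1,\ldots,1)$.
It is the sum of the $c_{j,e}$ over all $e$ with first entry $m$.
By (\ref{s4}), $\varphi_0(0)=1$, and $\varphi_{j+1}(n)$ is the sum of the $c_{j,e}$ over all $e$ with second entry $n$.
These sums converge absolutely, because $u_j$ is entire. Each $n\neq0$ has exactly one parent, so (\ref{edge}) gives
\[
   \varphi_j(m)=\sum_{n\ {\rm child\ of}\ m}\varphi_{j+1}(n).
\]
We can therefore choose inductively a branch $0=m_0,m_1,\ldots$ with $\varphi_j(m_j)\ne0$ for all $j$.
For $j\ge1$ some $c_{j-1,e}$ with second entry $m_j$ is then non-zero, and (\ref{edge}) gives $\tau\in O_{m_j}$.
Hence $\tau\in S$.
\end{proof}

\section{Main theorem}\label{mainsection}

\begin{theorem}\label{main}
\mbox{}
\begin{enumerate}
\item For every effective Suslin set $S\subset\C^k$ there is a family $X_\tau=X(D_\tau,g_\tau)$, with $D_\tau$ and $g_\tau$
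polynomial in $\tau$ and defined over $\K$, such that $X_\tau$ is K\"ahler if and only if $\tau\in S$.
All $X_\tau$ are homogeneous under one group $SL(2,\C)\ltimes R$ with $R$ nilpotent.
\item There is such a family over $\C^2$ for which the sets $\{\tau\mid X_{\tau,\alpha}\mbox{ is K\"ahler}\}$,
$\alpha\in\C$, are exactly the Suslin subsets of $\C$.
\item The set of pairs $(D,g)$ over $\K$ for which the homogeneous manifold $X(D,g)$ is K\"ahler is $\Sigma^1_1$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement follows from Propositions \ref{suslin} and \ref{pde} and Lemma \ref{homog}.

For the second we use the usual construction of a universal set.
Let $(s_l,\Delta_l)$, $l\ge1$, be a computable list of all pairs consisting of a non-empty finite sequence and a rational disc.
Write the points of the middle third Cantor set as $\alpha=\sum2\alpha_l3^{-l}$ with $\alpha_l\in\{0,1\}$.
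For each $l$ one can compute a finite set $\mathcal C_l$ of rational discs whose union meets the Cantor set in $\{\alpha_l=1\}$.
For instance, take the discs of radius $3^{-l}$ about the endpoints of the relevant intervals of level $l$. The set
\[
   \Sigma:=\{\,(s_l,\Delta_l\times\Delta)\mid l\ge1,\ \Delta\in\mathcal C_l\,\}
\]
is recursively enumerable. For $\alpha$ in the Cantor set, the section of $S(\Sigma)\subset\C^2$ at $\alpha$ is
$S(\{(s_l,\Delta_l)\mid\alpha_l=1\})$. Every Suslin subset of $\C$ arises in this way, and every section of a Suslin set is Suslin.
Now apply the first statement to $S(\Sigma)$.

For the third, Lemma \ref{crit} says that $X(D,g)$ is K\"ahler if and only if there is a sequence of Taylor coefficients
which defines an entire function $F$ with $DF=g$. This is an arithmetical condition on the sequence, so the set in question is $\Sigma^1_1$.
Now let $S\subset\N$ be any $\Sigma^1_1$ set, defined by a decidable relation $\mathcal R$.
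Let $\Sigma$ consist of the pairs $(s,\{|2\tau-2n|<1\})$ for which $\mathcal R(n,s)$ holds.
Then $S(\Sigma)$ is effective and $S(\Sigma)\cap\N=S$.
By the first statement, $n\mapsto(D_n,g_n)$ is the required computable reduction.
\end{proof}

Theorem \ref{intro1} is the second statement.

\begin{remark}
The theorem is optimal. Consider any family of complex structures on a fixed smooth manifold, depending continuously on $\tau\in\C^k$.
The pairs $(\tau,\omega)$ in which $\omega$ is a K\"ahler form for the structure $\tau$ form a Borel subset of the product of $\C^k$
with a separable Fr\'echet space. So the K\"ahler locus is always a Suslin set.
\end{remark}

\begin{remark}
No transcendental constant is needed to obtain a non-Borel locus. The one-parameter family $X_{\tau,\tau}$ is defined over $\K$.
If its K\"ahler locus were Borel, then the complement would be the section at some $\alpha$.
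The manifold $X_{\alpha,\alpha}$ would then be K\"ahler if and only if it were not.
\end{remark}

\begin{remark}
By Lemma \ref{crit} the K\"ahler members of our families are products of a quasi-affine variety and an elliptic curve.
So the theorem remains true if ``K\"ahler'' is replaced by ``biholomorphic to a quasi-projective manifold'',
or by any property between these two.
\end{remark}

\begin{remark}
All members of the universal family have fundamental group $\mathbb Z^2$ and the same invariant $d_X=2r+1$.
Thus the classifications for $d_X\le2$ in \cite{GOR,Ahm,AG} have no counterpart by Borel conditions
once the bound on $d_X$ reaches a certain fixed value.
\end{remark}

\chapter{Future Work}\label{future}

\section{Discrete isotropy}

The isotropy groups in our examples have positive dimension and component group $\mathbb Z^2$.
Our argument does not decide whether the K\"ahler property is Borel for quotients by discrete subgroups.

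\section{The threshold}

Because of Theorem \ref{dprm}, the value of $d_X$ in the universal family is large, and we have not tried to reduce it.
It would be interesting to find the least value of $d_X$ at which small divisors first affect the K\"ahler property,
and the least value at which the property ceases to be Borel.

\end{document}
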